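\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{esint}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ma}{\mu_{\mathrm{axes}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}

\title[Weak Harnack inequality for orthotropic $p$-Laplacians]{A short proof of the weak Harnack inequality for fractional orthotropic $p$-Laplacians of mixed order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the robust weak Harnack inequality and H\"older estimate of Chaker and Kim for nonlinear nonlocal operators with singular anisotropic kernels. One energy estimate and one recursion bound a small power of the supersolution on both sides of its median. No logarithmic estimate, John--Nirenberg inequality or covering lemma is needed.
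\end{abstract}

\maketitle

\section{Introduction}

This note concerns weak solutions and supersolutions of equations driven by the operator
\begin{equation}\label{eq:L}
Lu(x)=\mathrm{PV}\int_{\R^n}|u(y)-u(x)|^{p-2}(u(y)-u(x))\,\mu(x,\d y),\qquad p>1.
\end{equation}
Our aim is a simpler proof of the two main theorems of Chaker and Kim \cite{ChKi}, whose setting we recall first. Fix $s_0\in(0,1)$ and $s_1,\dots,s_n\in[s_0,1)$. The model for $\mu$ is
\[
\ma(x,\d y)=\sum_{k=1}^n s_k(1-s_k)|x_k-y_k|^{-1-ps_k}\,\d y_k\prod_{i\ne k}\delta_{x_i}(\d y_i),
\]
for which $L$ acts in the $k$-th variable as a fractional $p$-Laplacian of order $s_k$. Let $s_{\max}$ be the largest of the orders, let $\bar s=n/\sum_k s_k^{-1}$ be their harmonic mean, and put $\nu_k=s_{\max}/s_k\in[1,1/s_0]$.

\begin{definition}
The open balls of the metric $d(x,y)=\max_k|x_k-y_k|^{1/\nu_k}$ are denoted by
\[
M_r(x)=\prod_{k=1}^n\,(x_k-r^{\nu_k},x_k+r^{\nu_k}),\qquad M_r=M_r(0).
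\]
\end{definition}

The energy of $\mu$ on an open set $\Omega$ is
\[
\cE^\mu_\Omega(u,v)=\int_\Omega\int_\Omega|u(x)-u(y)|^{p-2}(u(x)-u(y))(v(x)-v(y))\,\mu(x,\d y)\,\d x,
\]
and $\cE^\mu=\cE^\mu_{\R^n}$. Given $\Lambda\ge1$, the hypotheses of \cite{ChKi} are as follows.

\begin{assumption}\label{as:sym}
The function $x\mapsto\int_{\R^n}\min\{|x-y|^p,1\}\,\mu(x,\d y)$ is bounded, and $\int_E\mu(x,F)\,\d x=\int_F\mu(x,E)\,\d x$ for all Borel sets $E,F$.
\end{assumption}

\begin{assumption}\label{as:tail}
For all $x\in\R^n$, $h>0$ and $1\le k\le n$,
\[
\mu(x,\{y:|x_k-y_k|\ge h\})\le\Lambda(1-s_k)h^{-ps_k}.
\]
\end{assumption}

\begin{assumption}\label{as:comp}
If $M=M_\rho(x_0)$ with $x_0\in\R^n$ and $0<\rho<3$, and if $u\in L^p(M)$, then
\[
\Lambda^{-1}\cE^\mu_M(u,u)\le\cE^{\ma}_M(u,u)\le\Lambda\cE^\mu_M(u,u).
\]
\end{assumption}

By Assumption~\ref{as:sym}, the measure $\mu(x,\d y)\,\d x$ is symmetric off the diagonal, and a Lebesgue null set is $\mu(x,\cdot)$-null for almost every $x$. Accordingly, inequalities between functions are understood almost everywhere, and their suprema and infima are essential ones.

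\begin{definition}
We write $\mu\in\cK(p,s_0,\Lambda)$ if Assumptions~\ref{as:sym}--\ref{as:comp} hold. The space $V^{p,\mu}(M_1|\R^n)$ consists of the measurable $u:\R^n\to\R$ with $u|_{M_1}\in L^p(M_1)$ and
\[
\int_{M_1}\int_{\R^n}|u(x)-u(y)|^p\,\mu(x,\d y)\,\d x<\infty .
\]
Its elements that vanish outside $M_1$ form the space $H^{p,\mu}_{M_1}(\R^n)$.
\end{definition}

The influence of $u^-=\max\{-u,0\}$ is measured by the tail
\[
T(u)=\sup_{x\in M_{15/16}}\left(\int_{\R^n\setminus M_1}u^-(y)^{p-1}\,\mu(x,\d y)\right)^{1/(p-1)}.
\]

\begin{theorem}[Weak Harnack inequality]\label{thm:WH}
Let $p>1$ and $q>\max\{n,p\bar s\}$. There exist $p_0\in(0,1)$ and $c>0$, depending only on $n,p,s_0,q,\Lambda$, with the following property. Suppose that $\mu\in\cK(p,s_0,\Lambda)$, that $f\in L^{q/(p\bar s)}(M_1)$, and that $u\in V^{p,\mu}(M_1|\R^n)$ is nonnegative in $M_1$ and satisfies
\begin{equation}\label{eq:super}
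\cE^\mu(u,\varphi)\ge(f,\varphi)\quad\text{for all }0\le\varphi\in H^{p,\mu}_{M_1}(\R^n).
\end{equation}
Then
\[
\inf_{M_{1/2}}u\ge c\left(\fint_{M_{1/2}}u^{p_0}\,\d x\right)^{1/p_0}-T(u)-\|f\|_{L^{q/(p\bar s)}(M_{15/16})}^{1/(p-1)}.
\]
\end{theorem}

\begin{theorem}[Local H\"older estimate]\label{thm:H}
Let $p,q,\mu,f$ be as in Theorem~\ref{thm:WH}. Suppose that $u\in V^{p,\mu}(M_1|\R^n)\cap L^\infty(\R^n)$ satisfies $\cE^\mu(u,\varphi)=(f,\varphi)$ for all $\varphi\in H^{p,\mu}_{M_1}(\R^n)$. Then $u$ has a representative with
\[
\|u\|_{C^\alpha(\overline M_{1/2})}\le C\left(\|u\|_{L^\infty(\R^n)}+\|f\|_{L^{q/(p\bar s)}(M_{15/16})}^{1/(p-1)}\right),
\]
where $\alpha\in(0,1)$ and $C$ depend only on $n,p,s_0,q,\Lambda$.
\end{theorem}

In \cite{ChKi} it is assumed that $p\bar s<n<q$, the constants may also depend on $p_\star=np/(n-p\bar s)$, the infimum is taken over $M_{1/4}$, and the tail carries a factor $2$. In these respects the statements above are slightly stronger. They also contain one correction. The main theorems of \cite{ChKi} display the norm of $f$ without the power $1/(p-1)$, although this power is present in the estimates of \cite[Section~3]{ChKi}. For $p\ne2$ both theorems are false without it, as we check in Appendix~\ref{app:f}.

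We now compare our argument with earlier ones. The proof in \cite{ChKi}, like those for $p=2$ in \cite{DK20,CK20}, is modeled on Moser's \cite{Mos61}. It combines an iteration on negative powers of $u$ with an estimate for $\log u$ and the John--Nirenberg inequality. Its Sobolev inequality comes from a sharp maximal function theorem, for which anisotropic dyadic rectangles have to be constructed.

In related settings there are proofs based on De Giorgi's method \cite{DeG57}. They first establish a growth lemma or an expansion of positivity, and then use a further argument on many balls to reach a positive power of $u$. That argument is the Krylov--Safonov covering in \cite{DCKP14,Coz17}, following \cite{DT84}. It is a crossover estimate for $\log u$ in \cite{HY22} and in the work of A.~Chen and Yu \cite{CY25} on $p$-energy forms. J.~Chen \cite{Che24}, who treats kernels given by measures for $p=2$, combines a logarithmic estimate with a clustering lemma. The last three papers are the closest to ours, since they too start from a Poincar\'e inequality and a tail bound and pass through a Faber--Krahn inequality. For local equations, Trudinger \cite{Tru71} and Bombieri and Giusti \cite{BG72} already avoided the John--Nirenberg inequality, by supplementing the logarithmic estimate with another iteration.

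Our proof has no such second stage. We work with $U=(u+\kappa)^\varepsilon$, where $\kappa$ absorbs $f$ and the tail. The energy estimate for the truncations of $U$ carries a factor $\varepsilon^p$. This factor replaces the smallness assumption in De Giorgi's iteration, which can therefore start at a median of $U$. On levels that decrease to half the median, the iteration bounds $\inf U$. On levels that increase geometrically, the same recursion holds, and its \emph{rate} of convergence bounds $\int U$. This is Theorem~\ref{thm:WH} with $p_0=\varepsilon$. We have not seen this two-sided use of the iteration elsewhere. The other ingredients are versions of known arguments. They are credited where they occur, and all of them are proved here.

\subsection*{Outline}
Section~\ref{sec:aux} provides a cut-off function and a Faber--Krahn inequality. Theorems~\ref{thm:WH} and~\ref{thm:H} are proved in Sections~\ref{sec:WH} and~\ref{sec:H}. Appendix~\ref{app:alg} verifies two elementary inequalities, and Appendix~\ref{app:f} explains the power $1/(p-1)$.

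\section{Auxiliary results}\label{sec:aux}

From now on $\mu\in\cK(p,s_0,\Lambda)$, and $C$ denotes constants that depend only on $n,p,s_0,q,\Lambda$. We set
\[
\beta=\frac{p\bar s}{n},\qquad m=\frac{q}{p\bar s}>1,\qquad\sigma=\beta-\frac1m,\qquad\sigma_0=ps_0\Big(\frac1n-\frac1q\Big),
\]
so that $0<\sigma_0\le\sigma\le\beta\le p/n$. Since $|M_r|=2^nr^{ns_{\max}/\bar s}$, we have
\begin{equation}\label{eq:vol}
r^{ps_{\max}}=(2^{-n}|M_r|)^\beta\qquad\text{and}\qquad|M_{1/2}|\ge2^{-n/s_0}|M_1|.
\end{equation}
If $x\in M_{15/16}$ and $R\ge1$, then $M_{R/16}(x)\subset M_R$. Assumption~\ref{as:tail} with $h=(R/16)^{\nu_k}$ thus gives
\begin{equation}\label{eq:far}
\mu(x,\R^n\setminus M_R)\le n\Lambda(R/16)^{-ps_{\max}}\le CR^{-ps_0}.
\end{equation}

The first lemma is a form of \cite[Lemma~3.1]{CKW19}.

\begin{lemma}\label{lem:cut}
For $\frac12\le r<R\le1$ there is $\tau:\R^n\to[0,1]$ with $\tau=1$ in $M_r$, $\tau=0$ outside $M_R$, and
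\[
\int_{\R^n}|\tau(x)-\tau(y)|^p\,\mu(x,\d y)\le C(R-r)^{-p}\quad\text{for all }x\in\R^n.
\]
\end{lemma}

\begin{proof}
Let $h=2^{-1/s_0}(R-r)$, so that $h\le R^{\nu_k}-r^{\nu_k}$ for every $k$. The function
$\tau(x)=\min_k\big(1-h^{-1}(|x_k|-r^{\nu_k})_+\big)_+$
takes the required values, and $|\tau(x)-\tau(y)|^p\le\sum_k\min\{|x_k-y_k|/h,1\}^p$. By the layer cake formula and Assumption~\ref{as:tail}, the integral of the $k$-th term is at most
\[
\int_0^1pt^{p-1}\Lambda(1-s_k)(th)^{-ps_k}\,\d t=\Lambda h^{-ps_k}\le\Lambda h^{-p}.\qedhere
\]
\end{proof}

\subsection{Functional inequalities}

In one dimension, the next lemma is the Poincar\'e inequality of Bourgain, Brezis and Mironescu \cite{BBM02}. We prove it by subdividing increments, as in \cite{Pon04,CKW19}, and pass to rectangles as in \cite{CK20}.

\begin{lemma}\label{lem:P}
Let $P=I_1\times\dots\times I_n$, where $I_k$ is an open interval of length $\ell_k$. For $w\in L^p(P)$,
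\[
\frac1{|P|}\int_P\int_P|w(x)-w(y)|^p\,\d y\,\d x\le C\Big(\max_k\ell_k^{ps_k}\Big)\,\cE^{\ma}_P(w,w).
\]
\end{lemma}

\begin{proof}
First let $n=1$, $P=(0,\ell)$ and $s=s_1$. Put $D(h)=\int_0^{\ell-h}|w(x+h)-w(x)|^p\,\d x$ and $J=\int_0^\ell D(h)\,\d h$. Minkowski's inequality gives $D(h)\le N^pD(h/N)$ for every positive integer $N$. For $0<t<\ell$ we choose $N=\lceil\ell/t\rceil\le2\ell/t$ and obtain
\[
J\le N^{p+1}\int_0^{\ell/N}D(h)\,\d h\le\Big(\frac{2\ell}t\Big)^{p+1}\int_0^tD(h)\,\d h.
\]
Multiply by $t^{p(1-s)-1}$ and integrate over $0<t<\ell$. By Fubini's theorem,
\[
\frac{\ell^{p(1-s)}}{p(1-s)}\,J\le(2\ell)^{p+1}\int_0^\ell\frac{D(h)}{h^{1+ps}}\,\d h=\frac{(2\ell)^{p+1}}{2s(1-s)}\,\cE^{\ma}_P(w,w).
\]
The left side in the lemma is $2J/\ell$, so the claim holds with $C=2^{p+1}p/s_0$.

For general $n$, go from $x$ to $y$ by changing one coordinate at a time. This bounds the left side in the lemma by
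\[
n^{p-1}\sum_{k=1}^n\frac1{\ell_k}\int_P\int_{I_k}|w(z)-w(z+(t-z_k)e_k)|^p\,\d t\,\d z.
\]
In the $k$-th term, apply the one-dimensional case on each segment parallel to $e_k$.
\end{proof}

Poincar\'e inequalities are known to imply Faber--Krahn inequalities; see \cite{HY22,Che24,CY25}. For rectangles a partition suffices.

\begin{lemma}\label{lem:FK}
Let $\frac12\le r\le1$, and let $w\in L^p(M_r)$ vanish on at least half of $M_{1/2}$. Then
\[
\int_{M_r}|w|^p\,\d x\le C\,|\{w\ne0\}\cap M_r|^\beta\,\cE^\mu_{M_r}(w,w).
\]
\end{lemma}

\begin{proof}
We may assume that $V=|\{w\ne0\}\cap M_r|>0$. Define $\rho\le r$ by $|M_\rho|=\min\{2V,|M_r|\}$, and cut the $k$-th edge of $M_r$ into $\lfloor(r/\rho)^{\nu_k}\rfloor$ equal parts. This partitions $M_r$, up to a null set, into rectangles $P$ with sides $2\rho^{\nu_k}\le\ell_k\le4\rho^{\nu_k}$. By \eqref{eq:vol}, $\ell_k^{ps_k}\le4^p\rho^{ps_{\max}}\le4^pV^\beta$.

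In each $P$, the set $\{w=0\}$ has measure at least $2^{-1-n/s_0}|P|$. Indeed, if $\rho<r$, then $|P|\ge2V$. If $\rho=r$, then $P=M_r$, and we use the hypothesis on $w$ and \eqref{eq:vol}. Restricting $y$ to this set in Lemma~\ref{lem:P} gives $\int_P|w|^p\,\d x\le CV^\beta\cE^{\ma}_P(w,w)$. Now sum over $P$ and apply Assumption~\ref{as:comp} on $M_r$.
\end{proof}

\section{Weak Harnack inequality}\label{sec:WH}

Let $u$ and $f$ be as in Theorem~\ref{thm:WH}. We may assume $T(u)<\infty$. Take
\[
\kappa>T(u)+\|f\|_{L^m(M_{15/16})}^{1/(p-1)},\qquad0<\varepsilon\le\frac{p-1}{2p},\qquad U=(u+\kappa)^\varepsilon\ \text{ in }M_1.
\]
The constants $C$ do not depend on $\kappa$ or $\varepsilon$. The inequality \eqref{eq:super} enters only through the following lemma.

\begin{lemma}\label{lem:E}
Let $\lambda>0$ and $\frac12\le r<R\le\frac{15}{16}$. Then $v=\min\{U/\lambda,1\}$ satisfies
\[
\cE^\mu_{M_r}(v,v)\le\frac{C\varepsilon^p}{(R-r)^p}\left(\int_{M_R\cap\{v<1\}}v^p\,\d x\right)^{1-1/m}.
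\]
\end{lemma}

We test with a truncation of one of Moser's negative powers \cite{Mos61}. For $t>0$ let
\[
g(t)=(t^{-\gamma}-1)_+,\qquad\psi(t)=\min\{t^\varepsilon,1\},\qquad\text{where }\gamma=p-1-\varepsilon p\ge\frac{p-1}2.
\]
The next two inequalities, proved in Appendix~\ref{app:alg}, replace the chain rule and the product rule.

\begin{lemma}\label{lem:alg}
For $0<a<b$ and $\tau_1,\tau_2\ge0$,
\begin{align}
(b-a)^{p-1}\big(g(a)-g(b)\big)&\ge\gamma\varepsilon^{-p}\big(\psi(b)-\psi(a)\big)^p,\label{eq:chain}\\
(b-a)^{p-1}\big(\tau_1^pg(a)-\tau_2^pg(b)\big)&\ge-2^{p-1}(\tau_2-\tau_1)_+^p\,b^{\varepsilon p}\,\mathbf 1_{\{b<1\}}.\label{eq:prod}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:E}]
In $M_1$ put $\bar u=(u+\kappa)/K$ with $K=\lambda^{1/\varepsilon}$, and $W=v^p\mathbf 1_{\{v<1\}}$. Then $v=\psi(\bar u)$ and $W=\bar u^{\varepsilon p}\mathbf 1_{\{\bar u<1\}}$. Take $\tau$ from Lemma~\ref{lem:cut} and let $\varphi=\tau^pg((u_++\kappa)/K)$. The second factor is a bounded Lipschitz function of $u$, so $0\le\varphi\in H^{p,\mu}_{M_1}(\R^n)$. In $M_1$ we have $\varphi=\tau^pg(\bar u)$ and $\bar u^{p-1}\varphi\le W$.

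By \eqref{eq:super}, symmetry, \eqref{eq:far} and $T(u)<\kappa$,
\begin{align*}
-\cE^\mu_{M_1}(u,\varphi)&\le\int_{M_R}\left(|f(x)|+2\int_{\R^n\setminus M_1}\big(u(x)+u^-(y)\big)^{p-1}\mu(x,\d y)\right)\varphi(x)\,\d x\\
&\le\int_{M_R}\big(\kappa^{1-p}|f|+C\big)(u+\kappa)^{p-1}\varphi\,\d x.
\end{align*}
Dividing by $K^{p-1}$, we find
\begin{equation}\label{eq:upper}
-\cE^\mu_{M_1}(\bar u,\varphi)\le\int_{M_R}\big(\kappa^{1-p}|f|+C\big)W\,\d x.
\end{equation}

By symmetry, the left side of \eqref{eq:upper} is twice an integral over the pairs $x,y\in M_1$ with $\bar u(y)<\bar u(x)$. Its integrand is the left side of \eqref{eq:prod} with $a=\bar u(y)$, $b=\bar u(x)$, $\tau_1=\tau(y)$ and $\tau_2=\tau(x)$. If both points lie in $M_r$, then $\tau_1=\tau_2=1$ and we use \eqref{eq:chain}. For all other pairs we use \eqref{eq:prod}, whose right side vanishes unless $x\in M_R$. With Lemma~\ref{lem:cut}, this yields
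\begin{equation}\label{eq:lower}
-\cE^\mu_{M_1}(\bar u,\varphi)\ge\gamma\varepsilon^{-p}\cE^\mu_{M_r}(v,v)-C(R-r)^{-p}\int_{M_R}W\,\d x.
\end{equation}
From \eqref{eq:upper} and \eqref{eq:lower} we get
\[
\cE^\mu_{M_r}(v,v)\le\frac{C\varepsilon^p}{(R-r)^p}\int_{M_R}\big(1+\kappa^{1-p}|f|\big)W\,\d x.
\]
The norm of $1+\kappa^{1-p}|f|$ in $L^m(M_R)$ is at most $2^n+1$, and $W^{m/(m-1)}\le W$. H\"older's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:WH}]
Let $\theta>0$ be a median of $U$ in $M_{1/2}$, so that each of the sets $\{U\ge\theta\}$ and $\{U\le\theta\}$ contains at least half of $M_{1/2}$. Let $A>1$ be a number to be chosen. For $j\ge0$ put
\[
r_j=\tfrac12+2^{-j-2},\qquad B_j=M_{r_j},\qquad\lambda_j=\tfrac12(1+2^{-j})\theta,
\]
and
\[
X_j=|\{U<\lambda_j\}\cap B_j|,\qquad Y_j=\int_{B_j}\min\Big\{\frac U{2A^j\theta},1\Big\}^p\,\d x.
\]
We apply Lemma~\ref{lem:FK} with $r=r_{j+1}$, and Lemma~\ref{lem:E} with $r=r_{j+1}$ and $R=r_j$.

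\emph{Below the median.} Let $v=\min\{U/\lambda_j,1\}$. The function $1-v$ vanishes on $\{U\ge\lambda_j\}\supset\{U\ge\theta\}$, and it is at least $2^{-j-2}$ on $\{U<\lambda_{j+1}\}$. Hence
\[
2^{-(j+2)p}X_{j+1}\le\int_{B_{j+1}}(1-v)^p\,\d x\le CX_j^\beta\,\cE^\mu_{B_{j+1}}(v,v)\le C\varepsilon^p2^{jp}X_j^{1+\sigma}.
\]

\emph{Above the median.} Let $v=\min\{U/(2A^j\theta),1\}$. The function $(2v-1)_+$ vanishes on $\{U\le\theta\}$, and its energy is at most $2^p$ times that of $v$. By Chebyshev's inequality, the part of $B_j$ where it is nonzero has measure at most $2^pY_j$. Hence
\[
|\{v=1\}\cap B_{j+1}|\le\int_{B_{j+1}}(2v-1)_+^p\,\d x\le CY_j^\beta\,\cE^\mu_{B_{j+1}}(v,v)\le C\varepsilon^p2^{jp}Y_j^{1+\sigma}.
\]
The integrand of $Y_{j+1}$ equals $A^{-p}v^p$ on $\{v<1\}$ and is at most $1$ elsewhere. Therefore $Y_{j+1}\le A^{-p}Y_j+C\varepsilon^p2^{jp}Y_j^{1+\sigma}$.

\emph{The recursion.} We have shown that both $Z_j=X_j$ and $Z_j=Y_j$ satisfy
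\begin{equation}\label{eq:rec}
Z_{j+1}\le\big(A^{-p}+C_0\varepsilon^p4^{jp}Z_j^\sigma\big)Z_j,\qquad Z_0\le2^n,
\end{equation}
with $C_0$ independent of $A$ and $\varepsilon$. Fix $A$ with $A^{p-1}\ge4$ and $A^{\sigma_0}\ge4^p$. Then fix $\varepsilon\le(p-1)/(2p)$ with $2^pC_0\varepsilon^p\le1/(4A)$. Both numbers depend only on $n,p,s_0,q,\Lambda$. By induction,
\[
Z_j\le2^n(2A)^{-j}\quad\text{for all }j\ge0.
\]
Indeed, this bound implies $4^{jp}Z_j^\sigma\le2^{n\sigma}\le2^p$, so the bracket in \eqref{eq:rec} is at most $1/(2A)$.

Since $X_j\to0$, we have $U\ge\theta/2$ in $M_{1/2}$. Since $|\{U\ge2A^j\theta\}\cap M_{1/2}|\le Y_j$, we have
\[
\int_{M_{1/2}}U\,\d x\le2\theta|M_{1/2}|+\sum_{j=0}^\infty2A^{j+1}\theta\,Y_j\le C\theta.
\]
Together with \eqref{eq:vol}, these two facts give
\[
\fint_{M_{1/2}}u^\varepsilon\,\d x\le\fint_{M_{1/2}}U\,\d x\le C\inf_{M_{1/2}}U=C\Big(\inf_{M_{1/2}}u+\kappa\Big)^\varepsilon.
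\]
Take $p_0=\varepsilon$ and $c=C^{-1/\varepsilon}$, and let $\kappa$ decrease to $T(u)+\|f\|_{L^m(M_{15/16})}^{1/(p-1)}$.
\end{proof}

\section{H\"older estimates}\label{sec:H}

Theorem~\ref{thm:H} follows from Theorem~\ref{thm:WH} by the usual reduction of oscillation \cite{Sil06,DK20,ChKi}. We include the argument for completeness.

Let $x_0\in\overline M_{1/2}$ and $0<r\le\frac14$, so that $M_r(x_0)\subset M_{15/16}$. Define
\[
\Psi(x)=x_0+(r^{\nu_1}x_1,\dots,r^{\nu_n}x_n),\qquad\tilde\mu(x,E)=r^{ps_{\max}}\mu(\Psi(x),\Psi(E)).
\]
The map $\Psi$ sends $M_\rho(x)$ onto $M_{r\rho}(\Psi(x))$, and the operation $\mu\mapsto\tilde\mu$ fixes $\ma$. A change of variables therefore shows that $\tilde\mu\in\cK(p,s_0,\Lambda)$. It also shows that, for $u$ as in Theorem~\ref{thm:H}, the function $u\circ\Psi$ solves the equation for $\tilde\mu$ in $M_1$ with right side $\tilde f=r^{ps_{\max}}f\circ\Psi$. Moreover,
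\begin{equation}\label{eq:scale}
\|\tilde f\|_{L^m(M_1)}=r^{ps_{\max}(1-n/q)}\|f\|_{L^m(M_r(x_0))}\le r^{n\sigma_0}\|f\|_{L^m(M_{15/16})}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
With $c$ and $p_0$ from Theorem~\ref{thm:WH}, put
\[
\eta=\tfrac c3\,2^{-1-1/p_0},\qquad H=2\|u\|_{L^\infty(\R^n)}+\eta^{-1}\|f\|_{L^m(M_{15/16})}^{1/(p-1)}.
\]
We may assume $H>0$. Let $C_1$ be the constant in \eqref{eq:far}. Choose $\delta\in(0,1)$ so small that
\begin{equation}\label{eq:delta}
\delta\le\frac{n\sigma_0}{p-1},\qquad1-2^{-\delta}\le\eta,\qquad C_1\sum_{i=1}^\infty(2^{\delta i}-1)^{p-1}2^{-(i-1)ps_0}\le\eta^{p-1}.
\end{equation}
The last condition can be met by dominated convergence. For $j\in\mathbb Z$ let $\rho_j=2^{-j-2}$ and $\omega_j=2^{-\delta j}H$.

Fix $x_0\in\overline M_{1/2}$. We construct closed intervals $I_j\supset I_{j+1}$, with $I_j$ of length $\omega_j$, such that $u\in I_j$ in $M_{\rho_j}(x_0)$. For $j\le0$ take $I_j=[-\omega_j/2,\omega_j/2]$. Suppose that the intervals have been found up to some $j\ge0$. Rescale with $r=\rho_j$ and let $v=(u\circ\Psi-\min I_j)/\omega_j$. One of the functions $v$ and $1-v$ is at least $\frac12$ on at least half of $M_{1/2}$; call it $w$. Then $0\le w\le1$ in $M_1$. For $i\ge1$, the inclusion $I_j\subset I_{j-i}$ gives $w\ge1-2^{\delta i}$ in $M_{2^i}$.

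Split $\R^n\setminus M_1$ into the sets $M_{2^i}\setminus M_{2^{i-1}}$. By \eqref{eq:far} and \eqref{eq:delta}, the tail of $w$ with respect to $\tilde\mu$ is at most $\eta$. The right side of the equation for $w$ is $\pm\omega_j^{1-p}\tilde f$. By \eqref{eq:scale} and \eqref{eq:delta}, its norm in $L^m(M_1)$ is at most $\eta^{p-1}$. Theorem~\ref{thm:WH} now gives
\[
\inf_{M_{1/2}}w\ge3\eta-\eta-\eta\ge1-2^{-\delta}.
\]
Thus $w\in[1-2^{-\delta},1]$ in $M_{1/2}$. We take for $I_{j+1}$ the corresponding interval of values of $u$.

Let $u^*(x_0)$ be the common point of all the $I_j$. It is the essential limit of $u$ at $x_0$, so $u^*=u$ at every Lebesgue point of $u$ in $\overline M_{1/2}$. If $y\in\overline M_{1/2}$ and $\rho_{j+1}\le d(x_0,y)<\rho_j$, then $M_{\rho_j}(x_0)$ is a neighborhood of $y$, and so $u^*(y)\in I_j$. Hence
\[
|u^*(x_0)-u^*(y)|\le\omega_j\le8H\,d(x_0,y)^\delta\le8H|x_0-y|^{s_0\delta}.
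\]
The last step uses that $1/\nu_k\ge s_0$ and that the coordinates of $x_0$ and $y$ differ by at most $1$. This proves the theorem with $\alpha=s_0\delta$.
\end{proof}

\appendix

\section{Algebraic inequalities}\label{app:alg}

The proof of \eqref{eq:chain} is the standard one, also used in \cite[Appendix~A]{ChKi}. The convexity step for \eqref{eq:prod} is familiar from the discrete Picone inequality \cite{BF14} and from the logarithmic lemma of \cite{DCKP16}.

\begin{proof}[Proof of Lemma~\ref{lem:alg}]
We have $-g'=\gamma\varepsilon^{-p}(\psi')^p$ except at $t=1$. So \eqref{eq:chain} is H\"older's inequality $(\int_a^b\psi')^p\le(b-a)^{p-1}\int_a^b(\psi')^p$.

The left side of \eqref{eq:prod} is nonnegative if $b\ge1$ or $\tau_1\ge\tau_2$. Assume therefore that $b<1$ and $\tau_1<\tau_2$. The number $\xi=\sqrt{a/b}$ satisfies $\xi^{1-p}\le(b/a)^\gamma$ and $1-\xi\ge(b-a)/(2b)$. By convexity of $t\mapsto t^p$,
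\[
\tau_2^p\le\xi^{1-p}\tau_1^p+(1-\xi)^{1-p}(\tau_2-\tau_1)^p\le\Big(\frac ba\Big)^\gamma\tau_1^p+\Big(\frac{2b}{b-a}\Big)^{p-1}(\tau_2-\tau_1)^p.
\]
Multiplying by $b^{-\gamma}$ and using $p-1-\gamma=\varepsilon p$, we obtain
\[
\tau_2^pg(b)-\tau_1^pg(a)\le\tau_2^pb^{-\gamma}-\tau_1^pa^{-\gamma}\le\frac{2^{p-1}b^{\varepsilon p}(\tau_2-\tau_1)^p}{(b-a)^{p-1}}.\qedhere
\]
\end{proof}

\section{Homogeneity of the source term}\label{app:f}

Let $p\ne2$. We show that neither theorem holds with $\|f\|$ in place of $\|f\|^{1/(p-1)}$, even in the form stated in \cite{ChKi}. Take $\mu=\ma$ and $s_1=\dots=s_n=s_0$ with $ps_0<\min\{1,p-1\}$. For $u=\min\{N|x|,1\}$ with $N\ge1$, the integral in \eqref{eq:L} converges absolutely and is bounded uniformly in $x$. So $u$ is a nonnegative weak solution with bounded right side $f=-2Lu$. For $t>0$, the function $tu$ is a solution with right side $t^{p-1}f$.

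Apply the supposed estimates to $tu$, divide by $t$, and let $t^{p-2}\to0$. The terms containing $f$ disappear, and we are left with
\[
\inf_{M_{1/4}}u\ge c\left(\fint_{M_{1/2}}u^{p_0}\,\d x\right)^{1/p_0}\qquad\text{and}\qquad\|u\|_{C^\alpha(\overline M_{1/2})}\le C.
\]
The first inequality fails because its left side is zero. The second fails for large $N$.

\end{document}
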